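\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newenvironment{pf}{\par\noindent\emph{Proof}: }{\par\noindent QED.\par\medskip}

\begin{document}

\title{Realizing Singularity Data by Pseudo-Anosov Maps of Small Dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of H. Masur and J. Smillie, every list of singularities allowed by the Euler--Poincar\'e formula occurs for a pseudo-Anosov map in genus $g\ge3$. B. Farb asked how small the dilatation of such a map can be. We determine which lists occur with entropy of the least possible order, $1/g$, provided that no singularity of a unique prong number carries a definite share of all the prongs. They are precisely the lists in which each prong number that appears accounts for a definite share of all the prongs. Without the proviso the answer is arithmetic: for two singularities whose prong numbers have an irrational limiting ratio, entropy $O(1/g)$ is possible exactly when the greatest common divisor of the prong numbers stays bounded. We also prove an inequality between a dilatation and the periods of the prongs, and give a procedure for building train track maps with prescribed singularities from finitely many local moves.
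\end{abstract}

\section{Introduction}

Let $f$ be an orientation-preserving pseudo-Anosov homeomorphism of a closed oriented surface of genus $g\geq3$, with dilatation $\lambda(f)$. Each singularity of its invariant foliations has some number $p\ge3$ of prongs. These numbers form the unordered \emph{prong list} $\kappa=(p_1,\dots,p_s)$ of $f$, and they satisfy
\[\sum_i(p_i-2)=4g-4.\]
Masur and Smillie [MS93] proved that this equation is the only restriction. We therefore call any solution in integers $p_i\ge3$ a \emph{list of genus $g$}.

Penner [P91] proved that the least value of $\log\lambda(f)$ in genus $g$ has order $1/g$. Maps with $g\log\lambda(f)$ below a fixed bound are said to have \emph{small dilatation}. They are very special: once their singularities are removed, they have only finitely many mapping tori [FLM11]. Our main theorem (Theorem \ref{T:Main}) is a Masur--Smillie theorem for these maps.

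\subsection{The Question}

Write $\ell(\kappa)$ for the least value of $\log\lambda(f)$ among maps with prong list $\kappa$. The following is Problem 7.5 of [F06].

\begin{qst}\label{Q:Farb} What upper and lower bounds hold for $\ell(\kappa)$? \end{qst}

Boissy and Lanneau settled the corresponding question for hyperelliptic components of strata of Abelian differentials, where all dilatations exceed $\sqrt2$ [BL12, BL17]. They also found maps with two equal singularities whose dilatations tend to $1$ [BL12]. Upper bounds of order $1/g$ are known for the lists that come from particular constructions, such as those of [P91, Mc00, AD10, H10, KT13]. We concentrate on the part of Question \ref{Q:Farb} that asks when Penner's lower bound has the right order. Call a sequence of lists with $g\to\infty$ \emph{achievable} if $g\,\ell(\kappa)$ is bounded along it.

\begin{qst}\label{Q:Small} Which sequences of lists are achievable? \end{qst}

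Let $m(p)$ be the number of times $p$ occurs in $\kappa$. An entry $p$ is \emph{solitary} if $m(p)=1$. Put
\[N=\sum_ip_i,\qquad d=\#\{p:m(p)>0\},\qquad \nu=\min\{p\,m(p):m(p)>0\}.\]
Thus $N$ counts all prongs, and $4g-4<N\le12g-12$. Here is Theorem \ref{T:Main}.

\begin{thm} Consider a sequence of lists with $g\to\infty$ whose solitary entries, if there are any, are $o(g)$. It is achievable if and only if $\liminf\nu/g>0$. \end{thm}

This answers Question \ref{Q:Small} for all lists without solitary entries, and for all sequences whose largest entry is $o(g)$. Some hypothesis on solitary entries is needed, as Theorem \ref{T:Two} shows:

\begin{thm} Consider a sequence of two-entry lists $(p,q)$ with $g\to\infty$ and with $p/q$ tending to an irrational number. It is achievable if and only if $\gcd(p,q)$ is bounded. \end{thm}

For example, if $F_k$ is the $k$th Fibonacci number, then the sequence $(4F_k,4F_{k+1})$ is achievable and the sequence $(4kF_k,4kF_{k+1})$ is not.

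\subsection{Outline of Document}

The constructive half of the main theorem is Proposition \ref{P:Upper}:

\begin{prop} There are universal constants $C$ and $\nu_0$ such that $\ell(\kappa)\le C/\nu$ for every list with no solitary entry and with $\nu\ge\nu_0$. \end{prop}

In Section \ref{S:Unzip} we show that one train track can be unzipped to another with the same complementary polygons, with control on where the cusps go. Section \ref{S:Blocks} turns this into a local move, which replaces one union of ``blocks'' by another with the same boundary. In Section \ref{S:Schedules} we arrange such moves in a ``schedule,'' in which each block waits a long time between moves. A schedule gives a pseudo-Anosov map of small entropy. Sections \ref{S:Necklaces} and \ref{S:Procedure} build a schedule for a given list.

The obstruction is Corollary \ref{C:Lower}, proved in Section \ref{S:Unachievable}:

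\begin{cor} Every list satisfies $\ell(\kappa)\ge\frac1N\max\left\{\frac d5,\ \frac17\log\frac N\nu\right\}$. \end{cor}

Section \ref{S:Achievable} contains the proofs of the two theorems.

\subsection{Summary of Results}

In addition to the two theorems, we determine $\ell(\kappa)$ up to a constant factor for lists without solitary entries in which the prong numbers take comparable shares of the prongs. It has order $d/g$ (Corollary \ref{C:Balanced}). In particular, it has order $1/g$, uniformly, for all lists $(p,\dots,p)$ with at least two entries. The Prong Cycle Inequality (Proposition \ref{P:Cycles}) holds for every pseudo-Anosov map of a closed surface.

We do not answer Question \ref{Q:Farb} in full. Our bounds do not match when $\nu$ is much smaller than $N/d$, and solitary entries comparable to $g$ are treated only in Theorem \ref{T:Two}.

\subsection{Attributions}

The idea of composing a shift with a modification of bounded support is Penner's [P91]. Section \ref{S:Unzip} uses the breaking up of a zero as in Kontsevich--Zorich [KZ03], and recurrence in a stratum as in Veech [V86]. Strata with marked prongs were studied, for Abelian differentials, by Boissy [B13]. The exchange $AB\to BA$ in Section \ref{S:Necklaces} is a classical property of Christoffel words. The edges in Section \ref{S:Unachievable} are those of Agol's veering triangulation [A11], in Gu\'eritaud's description [G16]. That a short periodic orbit costs a logarithm goes back to Tsai [T09]. A lower bound of order $d/g$ can also be deduced from the volume inequality of Kojima and McShane [KM18].

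\section{Preliminary Definitions}

\subsection{Flat Surfaces and Strata}

A \emph{flat surface} is a closed connected Riemann surface with a nonzero holomorphic quadratic differential $q$. A zero of order $p-2$ has $p$ horizontal prongs. Let $\mathcal Q(\kappa)$ be the stratum of unit area flat surfaces with prong list $\kappa$ for which $q$ is not the square of a $1$-form. The Teichm\"uller flow $g_t$ scales horizontal lengths by $e^{-t}$ and vertical lengths by $e^t$. We use four published results.

\begin{description}
\item[(F1)] $\mathcal Q(\kappa)$ is nonempty in genus at least $3$ [MS93].
\item[(F2)] In genus at least $5$, $\mathcal Q(\kappa)$ is connected if $\kappa$ has exactly one entry or at least five entries [L08].
\item[(F3)] The flow $g_t$ preserves a finite measure on $\mathcal Q(\kappa)$ in the Lebesgue class [M82, V86].
\item[(F4)] Suppose $q_0$ is not a square and has a single zero, of order $k$. Then $q_0$ belongs to a continuous family of flat surfaces $q_\Pi$, indexed by the polynomials $\Pi=z^k+a_{k-2}z^{k-2}+\dots+a_0$ near $z^k$, such that $q_\Pi=\Pi(z)\,dz^2$ on a continuously varying coordinate disc containing all the zeros. This family is a local section of the map to the universal deformation of the zero, which is a submersion because $q_0$ is not a square [HM79].
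\end{description}

\subsection{Tracks and Unzipping}

We work with thickened train tracks. A \emph{track} is a compact oriented surface made of finitely many rectangles, its \emph{branches}, each foliated by vertical \emph{ties}. The branches are glued along their vertical sides at \emph{switches}. At a switch, one branch end is glued to two or more branch ends stacked in a definite order, and there is a \emph{cusp} between consecutive stacked ends.

Capping the boundary curves with discs gives a closed surface. The discs are the \emph{polygons} of the track, and a boundary arc between consecutive cusps is a \emph{side}. All our polygons have at least three cusps, and their cusp numbers form the \emph{list} of the track. A track is \emph{orientable} if its branches can be given horizontal directions that agree at all switches.

Cut a track $\tau$ along disjoint, possibly trivial, arcs that start at the cusps, are transverse to the ties, and end on switches. If the result is a track $\tau'$, we say that $\tau$ \emph{unzips} to $\tau'$. The cusps and polygons of $\tau'$ then correspond to those of $\tau$, and each branch of $\tau'$ runs over a nonempty sequence of branches of $\tau$.

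Now cut a flat surface $q$ along disjoint initial segments of its horizontal prongs, called \emph{slits}, and suppose that every vertical ray meets a slit. The vertical segments through the tips of the slits divide the cut surface into rectangles. When the result is a track, as it is for generic slit lengths, we call it a \emph{track of $q$} and say that it is \emph{flat}. It is orientable exactly when $q$ is a square.

Equivalently, a connected track is flat if one can give each branch a positive width and height, and each cusp $c$ a positive number $l(c)$, so that
\begin{description}
\item[(T1)] at each switch, the heights on the two sides have the same sum, and
\item[(T2)] each side, with end cusps $c$ and $c'$, has length $l(c)+l(c')$.
\end{description}
One recovers the flat surface by zipping up each cusp $c$ for a length $l(c)$. A polygon with $p$ cusps becomes a zero with $p$ prongs.

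\subsection{A Pseudo-Anosov Criterion}

The following criterion is standard; see [PP87] and [BH95, Section 3.4]. We recall the proof because we need the exact prong list.

\begin{lem}\label{L:Criterion} Suppose $\tau$ unzips to a track $\tau'$ that is identified with $\tau$ by an orientation-preserving isomorphism. Let $M(e',e)$ be the number of times the branch $e'$ of $\tau'$ runs over the branch $e$ of $\tau$. If $M$ is primitive, with spectral radius $\lambda$, then $\tau$ is connected and its list is the prong list of a pseudo-Anosov map of dilatation $\lambda$. \end{lem}

\begin{pf} The isomorphism permutes the components of $\tau$, so primitivity forces connectedness. It also gives $\lambda>1$. Choose positive widths $w$ and heights $\mu$ with $Mw=\lambda w$ and $\mu M=\lambda\mu$. A row of $M^k$ counts the branches crossed by one path transverse to the ties, so it satisfies (T1) up to an error of $2$. Dividing by $\lambda^k$ and taking a limit proves (T1) for $\mu$.

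The cut from a cusp $c$ ends at a cusp $c^+$ of $\tau'\cong\tau$. Let $l$ be the unique solution of $\lambda\,l(c^+)=l(c)+(\text{length of the cut from }c)$. It is nonnegative. The side lengths satisfy the same recursion, with the cuts at both ends added, so uniqueness gives (T2). Zipping up gives a flat surface whose prong list is the list of $\tau$. The track $\tau'$, with widths $\lambda w$ and heights $\mu/\lambda$, describes the same flat surface. The isomorphism $\tau\to\tau'$ is therefore an affine homeomorphism with stretch factor $\lambda$.
\end{pf}

\section{Unzipping One Flat Track to Another}\label{S:Unzip}

\begin{prop}\label{P:Unzip} Let $\tau$ and $\tau'$ be nonorientable flat tracks with the same list $\kappa$. Assume that $\kappa$ has genus at least $5$, and has one entry or at least five. Mark a nonempty set of polygons of $\tau$. Match them with distinct polygons of $\tau'$ by bijections of cusps that preserve cyclic order. Assume that, with at most one exception, the cusp number of each marked polygon is odd and occurs at least three times in $\kappa$.

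Then $\tau$ unzips to a copy of $\tau'$ in a way that induces the given bijections, and so that every branch of $\tau'$ runs over every branch of $\tau$. \end{prop}

\begin{pf} Choose a cusp in each marked polygon of $\tau$, and the corresponding cusps of $\tau'$. A \emph{marking} of a surface in $\mathcal Q(\kappa)$ assigns to the marked polygons distinct zeros with the right prong numbers, and selects a horizontal prong at each of these zeros. The marked surfaces form a finite cover $\widehat{\mathcal Q}$ of $\mathcal Q(\kappa)$.

\emph{Step 1: $\widehat{\mathcal Q}$ is connected.} By (F2), it suffices to join all the markings of one surface. By (F1) and (F4), we may use $q_\Pi$, scaled to unit area, where $\Pi=\prod_i(z-z_i)^{p_i-2}$ and the $z_i$ are distinct. After centering and shrinking, any finite set of braids of the $z_i$ can be carried out in this family. Braids permute zeros of equal order arbitrarily. It remains to turn each selected prong independently of the others.

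Near $z_i$, the leading coefficient of $\Pi$ is $c_i=\prod_{j\ne i}(z_i-z_j)^{p_j-2}$, and the horizontal prongs have directions $(2\pi k-\arg c_i)/p_i$. Move $z_j$ once around $z_i$, and around no other zero. This turns the prongs at $z_i$ by $p_j-2$ steps and those at $z_j$ by $p_i-2$ steps, in the same sense, and fixes all other prongs. If three zeros have the same prong number $p$, we obtain the rotations $(2,2,0)$, $(2,0,2)$ and $(0,2,2)$ in $(\mathbb Z/p)^3$, and hence $(4,0,0)$. For odd $p$, this generates all rotations at the first zero.

So every nonexceptional selected prong can be turned on its own. The loop $e^{i\vartheta}q$, for $0\le\vartheta\le2\pi$, turns all prongs by one step, which takes care of the exceptional one.

\emph{Step 2: overlapping tracks.} Let $\sigma$ be a nonorientable flat track with list $\kappa$ and with selected cusps as above. Let $U(\sigma)\subset\widehat{\mathcal Q}$ consist of the surfaces that have $\sigma$ as a track, with the selected cusps on the selected prongs. This set is nonempty and open. Indeed, after a small deformation we can redraw the slits and switches, adjusting the slit lengths so that tips on a common tie remain on a common tie. All widths and heights stay positive, so the track is unchanged.

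Write $\sigma\succ\sigma'$ if $\sigma$ unzips to a copy of $\sigma'$, respecting the selected cusps, with every new branch running over every old one. This relation is transitive. We claim that $\sigma\succ\sigma'$ whenever $U(\sigma)$ meets $U(\sigma')$.

Choose a nonempty open set $V$ in the intersection on which $\sigma'$ is realized with all slit lengths and widths at least some $\delta>0$. By (F3) and Poincar\'e recurrence, there is a $q\in V$ without horizontal saddle connections such that $g_tq\in V$ for arbitrarily large $t$. For these $t$, the surface $q$ has a track isomorphic to $\sigma'$ whose slits and widths are at least $\delta e^t$. When $t$ is large, these slits contain the slits of $\sigma$. The horizontal foliation of $q$ is minimal, so each new branch also crosses each branch of $\sigma$ many times. Slide each new switch horizontally to an end of the branch of $\sigma$ that contains it. This proves the claim.

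\emph{Step 3: chaining.} Every surface without vertical saddle connections has a track, given by short slits. Every surface without horizontal saddle connections has a track, given by long slits. In period coordinates, the remaining surfaces lie in countably many submanifolds of real codimension two. The sets $U(\sigma)$ therefore cover a dense connected subset of $\widehat{\mathcal Q}$. A finite chain of them, with consecutive members overlapping, joins $U(\tau)$ to $U(\tau')$. By Step 2, $\tau\succ\tau'$.
\end{pf}

\section{Collars, Blocks, and Replacements}\label{S:Blocks}

\begin{df} A \emph{collar} is an oriented circle divided into arcs, its \emph{ports}, by two or more points, its \emph{corners}. Each corner has an integer \emph{weight} $\theta\ge1$. The \emph{order} of the collar is $P=\sum(\theta-1)$, and we require $P\ge3$. An \emph{interior point} is a point with an integer weight $p\ge3$. The \emph{charge} of a finite collection of collars and interior points is
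\[\chi=\sum_{\text{collars}}(P-2)+\sum_{\text{interior points}}(p-2).\]
\end{df}

Suppose that $\chi\ge8$ and $\chi\equiv0\pmod4$. We build a \emph{block} on the collection as follows. By (F1), there is a nonorientable flat track whose list consists of the numbers $P$ and $p$. Cap it off to get a surface of genus at least $3$. For each collar, delete an open disc from the corresponding $P$-gon, and identify the new boundary circle with the collar.

From the middle of each port, run a \emph{half-branch} into a cusp of the $P$-gon, and add it to the stack at that switch. Choose the cusps so that the two ports beside a corner of weight $\theta$ enter cusps that are $\theta-1$ steps apart. (They enter the same cusp when $\theta=1$.) The complementary region containing that corner then has exactly $\theta$ cusps. We fix one block for each collection.

Ports can be glued in pairs, reversing orientation. The two half-branches then join to form a branch, called a \emph{bridge}. When corners become identified, we add their weights. A class of corners that ends up off the boundary is regarded as an interior point. It lies in a polygon whose cusp number is its weight.

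\begin{df} An \emph{assembly} is a connected surface obtained from two or more blocks by gluing some of their ports in pairs. These are its \emph{inner} gluings. Its boundary circles are again collars. Its \emph{core} is the track formed by the tracks of the blocks and the bridges, with the unglued half-branches omitted. \end{df}

The list of the core consists of the orders of the collars of the assembly and the weights of its interior points. In all our assemblies these numbers are at least $3$.

\begin{lem}\label{L:Core} The core of an assembly is a nonorientable flat track. \end{lem}

\begin{pf} The core is connected and contains a nonorientable track. Start with widths, heights and numbers $l(c)$ on each block. When bridges divide a cusp $c$, give each resulting cusp the number $l(c)$. Give a bridge from $c$ to $c'$ the width $l(c)+l(c')$. The only new sides are the sides of the bridges, so (T2) holds.

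On a connected nonorientable track, the equations (T1) are linearly independent, since the signs in a dependence would orient the track. Give each bridge a small positive height. The resulting errors in (T1) can then be cancelled by small changes to the heights in the blocks.
\end{pf}

\begin{df}\label{D:Replacement} A \emph{replacement} is a pair $(U,U')$ of assemblies, with an identification of their collars that preserves orientations, ports and weights. We require that $U$ and $U'$ have the same number of interior points of each weight, and that one of the following holds.
\begin{description}
\item[(R1)] $U$ has one collar and no interior points.
\item[(R2)] $U$ has at least five collars. With at most one exception, the order of each collar is odd and is shared by at least three collars.
\end{description}
\end{df}

\begin{cor}\label{C:Replacement} For a replacement $(U,U')$, the track in $U$, with its half-branches, unzips to a copy of the track in $U'$, compatibly with the identification of the collars. Every branch of the new core runs over every branch of the old core, and over no half-branch. Every new half-branch is the corresponding old one followed by a path in the old core. \end{cor}

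\begin{pf} The two cores have the same list, and their genus is at least $6$. Mark the polygons that contain the collars. Since the weights agree, we can match the cusps of these polygons so that corresponding ports enter corresponding cusps. Apply Lemma \ref{L:Core} and Proposition \ref{P:Unzip}. Where $k$ half-branches enter a cusp, replace the cut from that cusp by $k+1$ parallel cuts. The strips between these cuts extend the half-branches.
\end{pf}

We fix one such unzipping for each replacement. Its \emph{size} is the largest number of old core branches, counted with multiplicity, over which a new branch or half-branch runs.

\section{Schedules}\label{S:Schedules}

\begin{df} A \emph{schedule} consists of the data (S1)--(S3), subject to (S4) and (S5).
\begin{description}
\item[(S1)] A finite strongly connected directed graph whose edges $\beta$ have positive integer lengths $L(\beta)$. The lengths of its closed walks have greatest common divisor $1$.
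\item[(S2)] A block for each edge $\beta$, with copies $(\beta,t)$ for $0\le t<L(\beta)$. We call $t$ the \emph{age} of the copy. All ports of all copies are glued in pairs to form a closed surface $S$, whose interior points have weights at least $3$.
\item[(S3)] A replacement $(U_j,U_j')$ for each vertex $j$. The blocks of $U_j$ are the oldest copies on the edges entering $j$. The blocks of $U_j'$ are the copies of age $0$ on the edges leaving $j$. The inner gluings of both assemblies are among the gluings of $S$.
\item[(S4)] A \emph{step} exchanges each $U_j$ for $U_j'$ and adds $1$ to the age of every other block. A step reproduces the gluing pattern of $S$.
\item[(S5)] As steps are repeated, each glued pair of ports eventually becomes an inner gluing of some $U_j$.
\end{description}
The \emph{list} of the schedule consists of the weights of the interior points of $S$. \end{df}

\begin{prop}\label{P:Schedule} Suppose a schedule has list $\kappa$, all its replacements have size at most $D$, and all its edges have length at least the integer $L$. Then $\ell(\kappa)\le\log(2D+1)/L$. \end{prop}

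\begin{pf} The blocks and bridges form a track $\tau$ in $S$ with list $\kappa$. Apply Corollary \ref{C:Replacement} in every $U_j$. By (S4), this unzips $\tau$ to a copy of itself. Let $M$ be the matrix of Lemma \ref{L:Criterion}, and draw an arrow $e'\to e$ when $M(e',e)>0$.

We first show that $M$ is primitive. Every branch is created in the core of some $U_j'$ and ages until it belongs to the core of some $U_k$. For bridges, this follows from (S5). Aging gives a chain of arrows running from the last stage of a branch back to its first. There is also an arrow from every branch of the core of $U_j'$ to every branch of the core of $U_j$. Since the graph of (S1) is strongly connected, $M$ is irreducible. Each closed walk in that graph gives a cycle of arrows of the same length, so $M$ is primitive.

Now perform $L$ steps, and measure each branch by the number of original branches over which it runs. A block created during these steps is not replaced during them. Hence each assembly that is replaced consists of original blocks. Its inner bridges are unchanged too, because a bridge changes only when a block at one of its ends is replaced. So a newly created branch has length at most $D$, and an original bridge is extended at most once at each end, by at most $D$. The row sums of $M^L$ are thus at most $2D+1$. Lemma \ref{L:Criterion} finishes the proof.
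\end{pf}

\section{Beads and Necklaces}\label{S:Necklaces}

In this section we produce the prescribed singularities by gluing collars, without yet saying which collars share a block.

A \emph{bead} is a finite collection of collars and interior points in which some ports are glued in pairs. These gluings are \emph{internal}. The remaining ports are divided into numbered \emph{entrances} and equally many numbered \emph{exits}. Beads are concatenated by gluing exits to the entrances with the same numbers. The charge of a bead is computed before any gluing.

\subsection{The Exchange $AB\to BA$}\label{SS:Exchange}

Fix beads $A$ and $B$ and positive integers $K$ and $K'$. Take \emph{junctions} numbered $0,\dots,K+K'-1$. Take copies of $A$ and $B$ that run between them as follows:
\[A^{(t)}:\ t\longrightarrow t+K'\quad(0\le t<K),\qquad\qquad B^{(t)}:\ t+K\longrightarrow t\quad(0\le t<K').\]
Exactly one bead enters and one bead leaves each junction, and we concatenate them there. Passing a bead adds $K'$ modulo $K+K'$. So we obtain $n=\gcd(K,K')$ closed \emph{necklaces}, each with $K/n$ copies of $A$ and $K'/n$ copies of $B$.

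Adding $1$ to all indices preserves this pattern, except at the oldest two beads. These form a segment $A^{(K-1)}B^{(K'-1)}$ from junction $K-1$ to junction $K'-1$. The youngest two form a segment $B^{(0)}A^{(0)}$ from junction $K$ to junction $K'$. We have proved:

\begin{lem}\label{L:Exchange} Exchanging $A^{(K-1)}B^{(K'-1)}$ for $B^{(0)}A^{(0)}$, and adding $1$ to all other indices, reproduces the necklaces. Under repetition, every junction eventually becomes the middle junction of the exchanged pair. \end{lem}

\subsection{Three Types of Family}

A \emph{link} is a collar that reads, in cyclic order,
\[\text{entrance, upper corner, exit, lower corner}.\]
We write its weights as (upper, lower). A \emph{crossing} is a collar that reads
\[\text{entrance 1, upper, exit 1, lower, entrance 2, upper, exit 2, lower}.\]
Concatenation identifies upper corners with upper corners, and lower with lower. A crossing interchanges the two strands of lower corners and preserves the two strands of upper corners. Set $p_0=2^{25}$.

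\begin{lem}\label{L:Numbers} Every integer $p\ge p_0$ can be written as $p=ua+vb$, where
\[100\le u,v\le512,\qquad u\equiv p,\quad v\equiv0,\quad a\equiv1\pmod4,\]
and where $a$ and $b$ are coprime and at least $p/4096$. \end{lem}

\begin{pf} By Bertrand's postulate, there are two primes in $(p/4096,\,p/1024]$. Their product exceeds $p$, so one of them, $b$, does not divide $p$. Choose $u\in\{100,\dots,103\}$ congruent to $p$ modulo $4$. As $b$ is prime to $4u$, there is a $v\in[100,100+4u)$ with $vb\equiv p-u\pmod{4u}$. Then $4$ divides $v$, and $a=(p-vb)/u$ is an integer congruent to $1$ modulo $4$. It is prime to $b$ because $b\nmid p$. Finally $vb\le p/2$, so $a\ge p/206$.
\end{pf}

A \emph{family} is a closed configuration of beads of one of the following types. In Types I and II we have $p\ge p_0$, the numbers $u,v,a,b$ come from Lemma \ref{L:Numbers}, and we form $n$ necklaces by taking $K=na$ and $K'=nb$.

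\begin{description}
\item[Type I.] $A$ is a chain of four links, three with weights $(2,3)$ and one with weights $(u-6,u-9)$. $B$ is one link with weights $(v,v)$. In each necklace, the upper corners form a point of weight $ua+vb=p$, and so do the lower corners. The family gives $2n$ points of weight $p$.

\item[Type II.] $A$ is a chain of $k$ links with weights $(2,3)$, glued to entrance 1 of a crossing. Here $k=2$ if $u$ is odd, and $k=3$ if $u$ is even. The crossing has upper weights $u-2k$ and $u$ on strands 1 and 2, and lower weights $1$ and $u-3k-1$. $B$ consists of two parallel links, each with weights $(v,v/2)$. Each upper strand of a necklace forms a point of weight $p$. Since $a$ is odd, the lower strands join to form a single point, also of weight $p$. The family gives $3n$ points of weight $p$.

\item[Type III.] Here $3\le p<p_0$. Take a collar with six corners of weights $2,2,2,1,1,1$. Glue all its ports to those of a second collar with six corners, whose weights are chosen so that the six resulting points have weight $p$. The bead $A$ consists of two such pairs of collars and $k\in\{4,5\}$ interior points of weight $p$. It has no entrances or exits, and there is no bead $B$. The family consists of copies $A^{(0)},\dots,A^{(K-1)}$ and gives $(12+k)K$ points of weight $p$.
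\end{description}

\begin{lem}\label{L:Families} Only finitely many beads occur in these families, and each family has the following properties.
\begin{itemize}
\item[(1)] Every collar of $A$ has odd order at least $3$.
\item[(2)] $\chi(A)\ge8$. If there is a bead $B$, then $\chi(B)\ge8$ and $\chi(B)\equiv0\pmod4$.
\item[(3)] If the family gives $m$ points of weight $p$, then $\chi(A)K\equiv m(p-2)\pmod4$.
\item[(4)] In Types I and II, the concatenations $AB$ and $BA$ each have a single boundary collar, and these two collars agree, with their entrances, exits and weights.
\item[(5)] The collars of $A$ can be colored $1,2,3$ so that some internal gluing joins colors $1$ and $2$, and another joins colors $2$ and $3$.
\end{itemize}
\end{lem}

\begin{pf} Finiteness holds because $u$ and $v$ are bounded, as is $p$ in Type III. The orders and charges are:
\[\begin{array}{c|c|c|c}
\text{Type}&\text{orders in }A&\chi(A)&\chi(B)\\ \hline
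\text{I}&3,\ \ 2u-17&2u-16&2v-4\\
\text{II}&3,\ \ 3u-5k-4&3u-4k-6&3v-8\\
\text{III}&3,\ \ 6p-15&(12+k)(p-2)-8&
\end{array}\]
These values and the congruences in Lemma \ref{L:Numbers} give (1), (2) and (3). In Type I, both concatenations are bounded by a link with weights $(u+v,u+v)$. In Type II, the boundary of $A$ is a crossing. Attaching $B$ at either end adds $v$ to both of its upper weights and $v/2$ to both of its lower weights. This proves (4). For (5), use three consecutive collars in Types I and II. In Type III, color the two pairs $(1,2)$ and $(2,3)$.
\end{pf}

\section{Procedure for Building a Schedule}\label{S:Procedure}

\begin{prop}\label{P:Upper} There are universal constants $C$ and $\nu_0$ such that $\ell(\kappa)\le C/\nu$ for every list with no solitary entry and with $\nu\ge\nu_0$. \end{prop}

\begin{pf} We build a schedule with list $\kappa$ in five steps.

\medskip
\noindent\textbf{STEP 1: FAMILIES.} Consider a value $p$ in $\kappa$, of multiplicity $m\ge2$.

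Suppose first that $p\ge p_0$. If $m$ is even, use one family of Type I. If $m=3$, use one of Type II. If $m\ge5$ is odd, let $n$ be the largest odd integer at most $m/5$. Use a family of Type II with $n$ necklaces and one of Type I with $(m-3n)/2$ necklaces. In every case, each family has at least $m/15$ necklaces.

Suppose now that $p<p_0$. By taking $\nu_0$ large, we may assume that $m\ge1000$. Write $m=16K+17\widetilde K$ with $K,\widetilde K\ge m/100$, and use two families of Type III.

Number all the families $1,\dots,r$, and denote their data by $A_j,B_j,K_j,K_j'$. Together they give exactly the list $\kappa$. The smallest of the numbers $K_j$ and $K_j'$, which we call $K_*$, satisfies $K_*\ge c\nu$ for a universal $c>0$. We may assume that $K_*\ge300$.

\medskip
\noindent\textbf{STEP 2: CHARGES.} All congruences in this step are modulo $4$. Put $\chi_j=\chi(A_j)$, and order the families so that $\gcd(\chi_j,4)$ is nondecreasing. Let $s_j=\sum_{i\le j}\chi_iK_i$. By Lemma \ref{L:Families}(3), $s_r\equiv4g-4\equiv0$. Thus $-s_{j-1}\equiv\sum_{i\ge j}\chi_iK_i$, which is congruent to a multiple of $\chi_j$ because of the ordering.

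We can therefore choose $y_j\in\{3,4,5,6\}$ with $y_j\chi_j\equiv-s_{j-1}$, taking $y_1=4$. Choose $x_j\in\{3,4,5,6\}$ with $x_j+y_j\equiv K_j$. Then $x_j\chi_j\equiv s_j$, and so
\begin{equation}\label{E:Charge}
y_1\chi_1\equiv0,\qquad x_j\chi_j+y_{j+1}\chi_{j+1}\equiv0\quad(1\le j<r),\qquad x_r\chi_r\equiv0.
\end{equation}

\medskip
\noindent\textbf{STEP 3: THE DIRECTED GRAPH.} Let $R$ be the largest integer with $R\equiv1\pmod4$ and $R+1\le K_*/24$. The graph has vertices $1,\dots,r$ and consists of the following circuits:
\begin{itemize}
\item a loop $Z_0$ at $1$, of length $R+1$, and a loop $Z_r$ at $r$, of length $R$;
\item for $1\le j<r$, a circuit $Z_j$ made of an edge $j\to j+1$ of length $(R+1)/2$ and an edge $j+1\to j$ of length $(R-1)/2$;
\item for each $j$, a loop $Y_j$ at $j$, of length $(K_j-x_j|Z_j|-y_j|Z_{j-1}|)/4$;
\item for each family of Type I or II, a loop $X_j$ at $j$, of length $K_j'$.
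\end{itemize}
The length of $Y_j$ is an integer by Step 2, and is at least $K_j/8$. Every edge has length at least $K_*/100$. The loops $Z_0$ and $Z_r$ have coprime lengths, so (S1) holds.

The closed walk $Y_j^4\,Z_j^{x_j}\,Z_{j-1}^{y_j}$, based at $j$, has length $K_j$. Permuting its three factors cyclically gives three closed walks based at $j$. Assign one of them to each color in Lemma \ref{L:Families}(5), and give any interior points of $A_j$ the color $1$. Every member of $A_j$, whether a collar or an interior point, now has a walk of length $K_j$.

\medskip
\noindent\textbf{STEP 4: BLOCKS.} The block of $X_j$ is built on the collars of $B_j$. The block of any other edge $\beta$ is built on one copy of each member of each $A_j$ for every time its walk traverses $\beta$. By Lemma \ref{L:Families}(2) and \eqref{E:Charge}, each of these collections has charge at least $8$ and divisible by $4$. So the blocks exist.

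Place $B_j^{(t)}$ in the block $(X_j,t)$. To place a member of $A_j^{(t)}$, follow its walk for time $t$. Suppose that it is then $t'$ units into a traversal of $\beta$, where $0\le t'<L(\beta)$. Identify the member with the copy in $(\beta,t')$ that belongs to this traversal. This matches the members of all the beads bijectively with the collars and interior points of all the blocks.

Glue the ports as they are glued in the families. The result is a closed surface $S$ whose interior points have the weights listed in $\kappa$. This gives (S2).

\medskip
\noindent\textbf{STEP 5: REPLACEMENTS.} Form $U_j$ from the oldest blocks on the edges entering $j$. Its inner gluings are the internal gluings of $A_j^{(K_j-1)}$ and, in Types I and II, the junction from that bead to $B_j^{(K_j'-1)}$. The walks of the three colors end on the three edges of $Y_j$, $Z_j$ and $Z_{j-1}$ that enter $j$. By Lemma \ref{L:Families}(5), $U_j$ is connected.

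Form $U_j'$ from the blocks of age $0$ on the edges leaving $j$. Its inner gluings are the internal gluings of $A_j^{(0)}$ and, in Types I and II, the junction from $B_j^{(0)}$ to that bead. The three walks begin on three different edges, so $U_j'$ is connected too.

In Types I and II, one collar of $U_j$ is the boundary of $AB$. We identify it with the boundary of $BA$ in $U_j'$, using Lemma \ref{L:Families}(4). Every other collar of $U_j$ is a collar of some $A_i^{(t)}$ whose walk passes through $j$ without ending. We identify it with the same collar of $A_i^{(t+1)}$, which lies in $U_j'$. This matches all the collars. The interior points agree as well, since a closed walk enters and leaves $j$ equally often. In Type III, the inner gluings add twelve interior points to each of the two assemblies.

Each passing collar has odd order. A given collar of $A_j$ has $3+x_j+y_j$ passing copies in $U_j$. A given collar of $A_{j-1}$ has $x_{j-1}$, and one of $A_{j+1}$ has $y_{j+1}$. All these numbers are at least $3$, and the first is at least $9$. So (R2) holds, and we have (S3).

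A step moves every member one unit along its walk, and renews the oldest beads. By Lemma \ref{L:Exchange}, it reproduces the gluings, which is (S4). Each copy of $A_j$ eventually becomes the oldest, and each junction eventually lies inside the exchanged pair, which is (S5).

Finally, the beads come from a finite set, each block has a bounded number of members, and each assembly has at most four blocks. Only finitely many replacements occur over all lists $\kappa$, so their sizes have a universal bound $D$. By Proposition \ref{P:Schedule},
\[\ell(\kappa)\le\frac{100\log(2D+1)}{K_*}\le\frac{100\log(2D+1)}{c\,\nu}.\]
\end{pf}

\begin{rk} The tracks of the blocks are nonorientable. The maps we construct therefore give closed Teichm\"uller geodesics in $\mathcal Q(\kappa)$ itself. \end{rk}

\section{Unachievable Sequences}\label{S:Unachievable}

Let $f$ be pseudo-Anosov, with dilatation $\lambda=e^h$ and with $N$ horizontal prongs in all. We use a flat structure in which $f$ multiplies horizontal lengths by $\lambda$ and vertical lengths by $\lambda^{-1}$. There are no horizontal or vertical saddle connections, and every prong is dense.

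\begin{prop}[The Prong Cycle Inequality]\label{P:Cycles} Let $n_1,\dots,n_k$ be the cycle lengths of the permutation that $f$ induces on its horizontal prongs. Then
\[\sum_{i=1}^k\log\frac1{1-\lambda^{-n_i}}\le6N\log\lambda.\]
\end{prop}

In this section, a \emph{rectangle} is a closed Euclidean rectangle in the universal cover, with horizontal and vertical sides, and with no singularity in its interior. An \emph{edge} is a saddle connection $e$ that is a diagonal of a rectangle $R(e)$, or the projection of such a saddle connection to the surface. Let $w(e)$ and $v(e)$ be the width and height of $R(e)$. Let $W(e)$ be the width of the largest rectangle obtained by extending $R(e)$ to the left and right.

\begin{lem}\label{L:Lifetimes} Summing over the $f$-orbits of edges in the surface, $\sum\log(W(e)/w(e))\le3Nh$. \end{lem}

\begin{pf} Call $e$ \emph{active} at $s\in\mathbb R$ if $\exp(s)\,w(e)<v(e)<\exp(s)\,W(e)$. We claim that two edges active at the same $s$ do not cross.

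Suppose that edges $e$ and $e'$ cross in the universal cover, and develop their rectangles together. No two of the sides are collinear, since there are no horizontal or vertical saddle connections. Each side of either rectangle contains a singularity, so no side lies in the interior of the other rectangle. Two configurations remain.

In the first, each rectangle contains exactly one corner of the other in its interior. These corners are not singular. After a reflection, $R(e')$ is displaced up and to the right of $R(e)$, and both edges have negative slope. Both endpoints of $e'$ then lie above the line through $e$, so the edges do not cross.

In the second, one rectangle, say $R(e')$, is shorter than the other and passes through it from left to right. The endpoints of $e'$ block the extension of $R(e)$, so $W(e)\le w(e')$. If both edges were active, we would have
\[v(e)<\exp(s)\,W(e)\le\exp(s)\,w(e')<v(e')<v(e).\]
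This proves the claim.

The edges active at $s$ thus belong to a triangulation of the surface whose vertices are the singularities. Such a triangulation has $3N/2$ edges. An edge $e$ is active on an interval of length $\log(W(e)/w(e))$, and applying $f$ translates this interval by $-2h$. Integrating the number of active edges over $0\le s\le2h$ gives the lemma.
\end{pf}

\noindent\emph{Proof of Proposition \ref{P:Cycles}}: Take a horizontal prong $\pi$ in the universal cover whose projection has period $n$. Use positively oriented coordinates in which $\pi$ is the positive $x$-axis. The lift $F$ of $f^n$ that preserves $\pi$ acts by $(x,y)\mapsto(\lambda^nx,\lambda^{-n}y)$.

Start with a small rectangle whose lower left corner is the origin. Raise its top until it meets a singularity $(x_1,y_1)$. Then push its right side out until it meets a singularity $(X,y_2)$. We have $0<x_1<X$ and $0<y_2<y_1$, and these two singularities are joined by an edge $e$. We say that $\pi$ \emph{sees $e$ at distance $X$}. Clearly $W(e)\ge X$.

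The singularity $F(x_1,y_1)$ is not in the interior of $[0,X]\times[0,y_1]$, so $\lambda^nx_1\ge X$. Hence
\begin{equation}\label{E:Last}
w(e)=X-x_1\le(1-\lambda^{-n})X.
\end{equation}

For each prong cycle, choose one prong and one edge that it sees. An edge can be seen from two sides. Group the cycles according to the $f$-orbit of the pair consisting of the chosen edge and the side from which it is seen. Consider one group, with periods $n_1,\dots,n_\mu$. After applying lifts of powers of $f$, we have distinct prongs $\pi_1,\dots,\pi_\mu$ that see a single edge $e$ from a single side. Their rectangles $R_1,\dots,R_\mu$ share their upper right corner. Number them so that their widths satisfy $X_1>\dots>X_\mu$. We claim that
\begin{equation}\label{E:Next}
X_{i+1}\le(1-\lambda^{-n_i})X_i.
\end{equation}

Use the coordinates and the lift $F$ belonging to $\pi_i$. The lower left corner of $R_{i+1}$ is a singularity $(x,y)$ with $x=X_i-X_{i+1}>0$. It lies neither in the interior of $R_i$ nor on $\pi_i$, so $y<0$. Apply $F$ to the vertical segment from $(x,0)$ down to $(x,y)$. The image runs from $(\lambda^{n_i}x,0)$ down to a singularity at height $\lambda^{-n_i}y$. If $\lambda^{n_i}x<X_i$, this singularity lies in the interior of $R_{i+1}$, which is impossible. So $x\ge\lambda^{-n_i}X_i$, which is \eqref{E:Next}.

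Multiply the inequalities \eqref{E:Next}, apply \eqref{E:Last} to $\pi_\mu$, and use $W(e)\ge X_1$. We obtain
\[\sum_{i=1}^\mu\log\frac1{1-\lambda^{-n_i}}\le\log\frac{W(e)}{w(e)}.\]
Each orbit of edges is used by at most two groups, so Lemma \ref{L:Lifetimes} completes the proof.\par\noindent QED.

\begin{cor}\label{C:Lower} Every list satisfies $\ell(\kappa)\ge\frac1N\max\left\{\frac d5,\ \frac17\log\frac N\nu\right\}$. \end{cor}

\begin{pf} Let $f$ have prong list $\kappa$, and put $H=Nh$. The function $\varphi(x)=-\log(1-e^{-x})$ is positive, decreasing and convex. For each value $p$ in $\kappa$, the prongs of the $p$-pronged singularities contain a cycle of length at most $p\,m(p)$. Thus $\sum_p\varphi(h\,p\,m(p))\le6H$.

By Jensen's inequality, $\varphi(H/d)\le6H/d$. Since $\varphi(1/5)>6/5$, this forces $H>d/5$. Also $\varphi(x)\ge\log(1/x)$, so
\[\log\frac N\nu=\log\frac1{h\nu}+\log H\le6H+\log H\le7H.\]
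\end{pf}

\section{Achievable Sequences}\label{S:Achievable}

\subsection{Two Singularities}

We need two facts about mapping tori. First, under any bound on $g\log\lambda(f)$, the mapping tori of the maps $f$, with their singular orbits removed, fall into finitely many homeomorphism types [FLM11, Theorem 1.1]. Second, each such manifold has finitely many fibered faces, and the suspended expanding lamination depends, up to isotopy, only on the face [Fr79, Mc00].

\begin{thm}\label{T:Two} Consider a sequence of two-entry lists $(p,q)$ with $g\to\infty$ and with $p/q$ tending to an irrational number. It is achievable if and only if $\gcd(p,q)$ is bounded. \end{thm}

\begin{pf} Suppose that $\gcd(p,q)$ is bounded. The vector $(p,q)$ lies in $\Lambda_0=\{(x,y)\in\mathbb Z^2:4\mid x+y\}$. Write it as $kz$ with $z$ primitive in $\Lambda_0$, and extend $z$ to a basis $z,z'$. Then $(p,q)$ is primitive in the lattice $\Lambda=\langle kz,z'\rangle$, whose index in $\Lambda_0$ is $k\le\gcd(p,q)$. Only finitely many lattices arise, so we may treat each one separately.

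The limiting ray is irrational. Consecutive continued fraction convergents give a basis $w_A,w_B$ of $\Lambda$ whose open cone contains this ray and whose coordinates are all at least $6$. Far enough along the sequence,
\[(p,q)=Kw_A+K'w_B,\]
where $K$ and $K'$ are coprime and are at least a fixed positive multiple of $g$.

Let $A$ and $B$ be single links with weights $w_A$ and $w_B$. Each has charge at least $8$ and divisible by $4$, so each bounds a block. Glue these blocks into the single necklace of Subsection \ref{SS:Exchange}. The resulting surface has two interior points, of weights $p$ and $q$. The pair $(AB,BA)$ is a replacement satisfying (R1). By Lemma \ref{L:Exchange}, we have a schedule with one vertex and with two loops, of lengths $K$ and $K'$. The replacement is fixed, so Proposition \ref{P:Schedule} gives $\ell(p,q)=O(1/g)$.

Conversely, suppose that the sequence is achievable and that $\gcd(p,q)\to\infty$ along a subsequence. Eventually $p\ne q$, so both singularities are fixed. Pass to a further subsequence. We may then assume that the punctured mapping tori are all the interior of one compact manifold $M$, with boundary tori $T_1$ and $T_2$. We may also assume that the classes $\alpha\in H^1(M;\mathbb Z)$ of the fibrations lie over one fibered face.

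The suspended prongs trace out a class $\delta_i\in H_1(T_i;\mathbb Z)$. It is determined by the suspended lamination, so it is fixed along the subsequence. We have $\alpha(\delta_1)=p$ and $\alpha(\delta_2)=q$. The restriction of $\alpha$ to $T_1$ is primitive, because the fiber has one boundary curve there.

By Poincar\'e--Lefschetz duality, the image $I$ of $H^1(M;\mathbb Z)$ in $H^1(\partial M;\mathbb Z)$ is free of rank two. Evaluation on $\delta_1$ and $\delta_2$ gives a homomorphism $I\to\mathbb Z^2$. If its rank were one, then $p/q$ would be a constant rational number. So it is injective, with cokernel of some finite order $\Delta$.

Put $G=\gcd(p,q)$. The vector $\Delta\cdot(p/G,q/G)$ is the image of some $\beta\in I$, and injectivity gives $\Delta\,\alpha|_{\partial M}=G\beta$. Since $\alpha|_{T_1}$ is primitive, $G$ divides $\Delta$. This contradicts $G\to\infty$.
\end{pf}

\subsection{The Main Theorem}

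\begin{thm}\label{T:Main} Consider a sequence of lists with $g\to\infty$ whose solitary entries, if there are any, are $o(g)$. It is achievable if and only if $\liminf\nu/g>0$. \end{thm}

\begin{pf} Recall that $N$ is comparable to $g$. If the sequence is achievable, then $N/\nu$ is bounded by Corollary \ref{C:Lower}.

Conversely, suppose that $\nu\ge\varepsilon g$ along the sequence, for some $\varepsilon>0$. A solitary entry is at least $\nu$, so all but finitely many of the lists have no solitary entry. All but finitely many also have $\nu\ge\nu_0$. For the lists with both properties, Proposition \ref{P:Upper} gives $g\,\ell(\kappa)\le C/\varepsilon$. The finitely many others have finite $\ell(\kappa)$ by [MS93].
\end{pf}

\begin{cor}\label{C:Balanced} For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every list with no solitary entry and with $\nu\ge\varepsilon N/d$ satisfies
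\[\frac d{60g}\le\ell(\kappa)\le C_\varepsilon\frac dg.\]
\end{cor}

\begin{pf} The lower bound follows from Corollary \ref{C:Lower}. Since $N\ge d^2/2$, we have $\nu\ge\varepsilon\sqrt{N/2}$. So only finitely many of these lists have $\nu<\nu_0$, and Proposition \ref{P:Upper} applies to the rest.
\end{pf}

\section*{References}
\begin{description}
\item[{[AD10]}] J. W. Aaber and N. Dunfield, \emph{Closed surface bundles of least volume}, Algebr. Geom. Topol. 10 (2010).
\item[{[A11]}] I. Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011).
\item[{[BH95]}] M. Bestvina and M. Handel, \emph{Train-tracks for surface homeomorphisms}, Topology 34 (1995).
\item[{[B13]}] C. Boissy, \emph{Labeled Rauzy classes and framed translation surfaces}, Ann. Inst. Fourier 63 (2013).
\item[{[BL12]}] C. Boissy and E. Lanneau, \emph{Pseudo-Anosov homeomorphisms on translation surfaces in hyperelliptic components have large entropy}, Geom. Funct. Anal. 22 (2012).
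\item[{[BL17]}] C. Boissy and E. Lanneau, \emph{Geodesic length spectrum of hyperelliptic connected components}, arXiv:1705.10379.
\item[{[F06]}] B. Farb, \emph{Some problems on mapping class groups and moduli space}, Proc. Sympos. Pure Math. 74 (2006).
\item[{[FLM11]}] B. Farb, C. Leininger and D. Margalit, \emph{Small dilatation pseudo-Anosov homeomorphisms and 3-manifolds}, Adv. Math. 228 (2011).
\item[{[Fr79]}] D. Fried, \emph{Fibrations over $S^1$ with pseudo-Anosov monodromy}, Ast\'erisque 66--67 (1979).
\item[{[G16]}] F. Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. 9 (2016).
\item[{[H10]}] E. Hironaka, \emph{Small dilatation mapping classes coming from the simplest hyperbolic braid}, Algebr. Geom. Topol. 10 (2010).
\item[{[HM79]}] J. Hubbard and H. Masur, \emph{Quadratic differentials and foliations}, Acta Math. 142 (1979).
\item[{[KT13]}] E. Kin and M. Takasawa, \emph{Pseudo-Anosovs on closed surfaces having small entropy and the Whitehead sister link exterior}, J. Math. Soc. Japan 65 (2013).
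\item[{[KM18]}] S. Kojima and G. McShane, \emph{Normalized entropy versus volume for pseudo-Anosovs}, Geom. Topol. 22 (2018).
\item[{[KZ03]}] M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).
\item[{[L08]}] E. Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
\item[{[M82]}] H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982).
\item[{[MS93]}] H. Masur and J. Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. 68 (1993).
\item[{[Mc00]}] C. McMullen, \emph{Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ec. Norm. Sup\'er. 33 (2000).
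\item[{[PP87]}] A. Papadopoulos and R. Penner, \emph{A characterization of pseudo-Anosov foliations}, Pacific J. Math. 130 (1987).
\item[{[P91]}] R. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. 113 (1991).
\item[{[T09]}] C.-Y. Tsai, \emph{The asymptotic behavior of least pseudo-Anosov dilatations}, Geom. Topol. 13 (2009).
\item[{[V86]}] W. Veech, \emph{The Teichm\"uller geodesic flow}, Ann. of Math. 124 (1986).
\end{description}

\end{document}
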